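\documentclass{amsart}
\usepackage{amssymb}
\title{On Two Bounds for Triangle-Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\aph}{\alpha_1}
\newcommand{\taub}{\tau_{\mathrm{B}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\dbar}{\overline{d}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}
\begin{abstract}
  In a graph $G$ with $n$ vertices and $m$ edges, how many edges can
  be chosen so that no two lie in a common triangle? Puleo proved that
  the maximum, $\aph(G)$, is at most $n^2/2 - m$, with equality
  exactly for joins of balanced complete bipartite graphs. We obtain
  both the bound and the extremal graphs from a single weighted count.

  The same weighting shortens the proof of his bound
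  $\aph(G) + \taub(G) \leq 5n^2/16$, where $\taub(G)$ is the number of
  edge deletions needed to make $G$ bipartite. We also reduce Norin
  and Sun's proof of the sharp bound $n^2/4$ to about a page.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices and $m$ edges. A set
$A \subseteq E(G)$ is \emph{triangle-independent} if no two of its
edges lie in a common triangle of $G$, and $\aph(G)$ is the size of a
largest such set. We write $\tau_1(G)$ and $\taub(G)$ for the least
number of edges that must be deleted to make $G$ triangle-free and
bipartite, respectively, so that $\tau_1(G) \leq \taub(G)$.

Erd\H os, Gallai, and Tuza~\cite{EGT} conjectured that
$\aph(G) + \tau_1(G) \leq n^2/4$. In work on this conjecture,
Puleo~\cite{Puleo} proved that
\begin{equation}\label{eq:main}
  \aph(G) \leq \frac{n^2}{2} - m,
\end{equation}
and determined the graphs attaining equality. For even $n$, these
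include graphs as different as $K_n$ and $K_{n/2,n/2}$. He also proved
that $\aph(G) + \taub(G) \leq 5n^2/16$.

Xu~\cite{Xu} lowered the constant $5/16$ to $4403/15000$. Norin and
Sun~\cite{NS} then settled the conjecture by lowering it to $1/4$, and
showed that the extremal graphs are the same as for \eqref{eq:main}.
Since $\taub(G) \geq m - n^2/4$, their theorem provides a second,
longer route to \eqref{eq:main} and its equality case.

Our main purpose is to give a simpler proof of Puleo's theorem on
\eqref{eq:main}, including the equality case. The original proof fixes
a maximal matching in $A$ and treats the covered and uncovered
vertices separately. For equality, it shows that every maximal
matching is perfect, excludes induced four-vertex paths by an
exchange, invokes the structure of triangle-free graphs without such
paths, and reapplies the bound to a supergraph of $G$. The proof in
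Section~\ref{sec:weight} needs none of these steps. It consists of one
chain of inequalities, and when the chain is tight we can read off the
neighborhood of every vertex.

In Section~\ref{sec:sum}, we turn to $\aph(G) + \taub(G)$ and prove
the bounds $5n^2/16$ and $n^2/4$. There we keep the strategies of
\cite{Puleo} and \cite{NS}, and simplify the counting. No proof below
depends on a cited result.

\section{Weighting the Edges}\label{sec:weight}
In this section, we prove \eqref{eq:main} and find the extremal
graphs. We regard $A \subseteq E(G)$ as a graph on $V(G)$, with
neighborhoods $N_A(v)$ and degrees $d_A(v)$. Let
$\Nbar(v) = V(G) \setminus N_G(v)$ and let
$\dbar(v) = \sizeof{\Nbar(v)} = n - d_G(v)$. Note that
$v \in \Nbar(v)$, so $\dbar(v) > 0$. We start from the same
observation as \cite[Lemma~3.1]{Puleo}, which is a restatement of
triangle-independence.

\begin{lemma}\label{lem:nbhd}
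  If $A$ is triangle-independent and $uv \in A$, then
  $N_A(u) \subseteq \Nbar(v)$.
\end{lemma}
\begin{proof}
  A vertex $w \in N_A(u) \cap N_G(v)$ would put $uv$ and $uw$ in a
  common triangle.
\end{proof}

The idea is to let each vertex $v$ divide the weight $\dbar(v)$
equally among its edges in $A$; every edge of $A$ then receives at
least $2$. The device is borrowed from the standard proof of the local
form of the ``friendship paradox'' (see, for example, \cite{CKN}).
Below, $G_1 \vee \cdots \vee G_t$ denotes the \emph{join}, which
consists of disjoint copies of the $G_i$ with every two vertices in
different copies made adjacent.

\begin{theorem}[Puleo {\cite[Theorem~3.2]{Puleo}}]\label{thm:main}
  Every graph $G$ with $n$ vertices and $m$ edges satisfies
  $\aph(G) \leq n^2/2 - m$. The graphs attaining equality are exactly
  the joins $K_{r_1,r_1} \vee \cdots \vee K_{r_t,r_t}$ with
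  $r_1, \ldots, r_t \geq 1$.
\end{theorem}
\begin{proof}
  Let $A$ be a largest triangle-independent set. Dividing the weights
  as described, and then using Lemma~\ref{lem:nbhd} and the inequality
  $x + 1/x \geq 2$ for $x > 0$, we get
  \begin{align*}
    n^2 - 2m = \sum_{v \in V(G)} \dbar(v)
    &\geq \sum_{uv \in A}
      \left(\frac{\dbar(u)}{d_A(u)} + \frac{\dbar(v)}{d_A(v)}\right)\\
    &\geq \sum_{uv \in A}
      \left(\frac{d_A(v)}{d_A(u)} + \frac{d_A(u)}{d_A(v)}\right)
    \geq 2\sizeof{A}.
  \end{align*}
  This proves the bound.

  If equality holds, then the three inequalities give, in order:
  \begin{enumerate}
  \item[(i)] every vertex lies on an edge of $A$;
  \item[(ii)] $\Nbar(u) = N_A(v)$ and $\Nbar(v) = N_A(u)$ for every
    $uv \in A$;
  \item[(iii)] $d_A(u) = d_A(v)$ for every $uv \in A$.
  \end{enumerate}
  Fix $uv \in A$, and let $X = N_A(u)$ and $Y = N_A(v)$. These sets
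  are disjoint because $A$ has no triangle, and they have equal size
  by (iii). For $w \in X$, applying (ii) to $uw$ and to $uv$ gives
  \[ \Nbar(w) = X \qquad\text{and}\qquad N_A(w) = \Nbar(u) = Y. \]
  Likewise, $\Nbar(w) = Y$ and $N_A(w) = X$ for $w \in Y$. Thus
  $X \cup Y$ is the vertex set of a component of $A$, it induces a
  balanced complete bipartite graph in $G$, and its vertices are
  adjacent in $G$ to all vertices outside it. By (i), every component
  of $A$ arises in this way, so $G$ is a join of the stated form.

  Conversely, given such a join, let $A$ consist of the edges of the
  graphs $K_{r_i,r_i}$. Each $N_A(v)$ is independent in $G$, so $A$ is
  triangle-independent. A vertex $v$ of $K_{r_i,r_i}$ has
  $d_A(v) = r_i = \dbar(v)$, and summing over all vertices gives
  $2\sizeof{A} = n^2 - 2m$.
\end{proof}

\section{Bounding $\aph(G) + \taub(G)$}\label{sec:sum}
In this section, we view $\taub(G)$ as the least number of
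monochromatic edges in a $2$-coloring of $V(G)$. Let $A$ be a largest
triangle-independent set; it is nonempty whenever $G$ has an edge. For
$uv \in A$, put
\[ B_{uv} = N_A(u) \cup N_A(v), \qquad
   Z_{uv} = V(G) \setminus B_{uv}. \]
By Lemma~\ref{lem:nbhd}, $N_A(u)$ and $N_A(v)$ are disjoint
independent sets of $G$, so they properly $2$-color $G[B_{uv}]$.

Erd\H os, Faudree, Pach, and Spencer~\cite{EFPS} extended such
colorings to find large cuts in triangle-free graphs, and Puleo
carried the method over to triangle-independent sets. The next proof
follows his, with the weighting of Section~\ref{sec:weight} in place
of the Cauchy--Schwarz inequality and a greedy extension in place of a
random one.

\begin{proposition}[Puleo {\cite[Corollary~2.4]{Puleo}}]
  Every $n$-vertex graph $G$ satisfies
  $\aph(G) + \tau_1(G) \leq \aph(G) + \taub(G) \leq 5n^2/16$.
\end{proposition}
\begin{proof}
  We may assume that $G$ has an edge. Let $B$ be a largest set of the
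  form $B_{uv}$, and let $b = \sizeof{B}$. If each vertex divides the
  weight $1$ equally among its edges in $A$, then each $uv \in A$
  receives $1/d_A(u) + 1/d_A(v) \geq 4/b$. Hence
  $\sizeof{A} \leq nb/4$. Now color $G[B]$ properly and add the other
  vertices one at a time. When $k$ vertices are already colored,
  giving the next one the less frequent color creates at most $k/2$
  monochromatic edges. Therefore
  \[ \aph(G) + \taub(G)
     \leq \frac{nb}{4} + \sum_{k=b}^{n-1} \frac{k}{2}
     \leq \frac{n^2 + b(n-b)}{4} \leq \frac{5n^2}{16}. \qedhere \]
\end{proof}

Norin and Sun~\cite{NS} reach $n^2/4$ by choosing $uv$ at random and
coloring $Z_{uv}$ recursively. Their analysis rests on identities
among five counts of four-vertex configurations. We keep their
recursion and one of their estimates (inequality \eqref{eq:paths}
below is the second part of \cite[Lemma~6]{NS}). We avoid the
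identities by comparing three quantities directly with the number of
induced four-vertex paths in $A$. For $uv \in A$, let
\begin{align*}
  f(uv) &= \sizeof{\{(w,z) \in B_{uv} \times Z_{uv} : wz \in A\}},\\
  g(uv) &= \sizeof{\{(x,y) \in N_A(u) \times N_A(v) : xy \notin A\}},\\
  h(uv) &= \sizeof{\{(w,z) \in B_{uv} \times Z_{uv} : wz \notin E(G)\}}.
\end{align*}

\begin{lemma}\label{lem:edge}
  If $A$ is nonempty, then $f(uv) \leq g(uv) + h(uv)/2$ for some
  $uv \in A$.
\end{lemma}
\begin{proof}
  Let $p$ be the number of induced four-vertex paths in the graph $A$.
  Since $A$ has no triangle, a four-vertex path in $A$ is induced
  exactly when its ends are not joined in $A$. Thus $g(uv)$ counts the
  induced four-vertex paths with $uv$ as the middle edge, and $f(uv)$
  counts those with $uv$ as an end edge. Summing over the edges of $A$
  gives $\sum g = p$ and $\sum f = 2p$, so it suffices to show that
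  $\sum h \geq 2p$.

  For each ordered pair $(u,z)$ of distinct vertices with
  $uz \notin A$, let $T(u,z) = N_A(u) \cap \Nbar(z)$. By
  Lemma~\ref{lem:nbhd}, an induced path $uvwz$ in $A$ has
  $v \in T(u,z)$ and $w \in T(z,u)$. Counting each path in both
  directions and using $xy \leq (x^2+y^2)/2$, we get
  \begin{equation}\label{eq:paths}
    2p \leq \sum_{(u,z)} \sizeof{T(u,z)}\sizeof{T(z,u)}
       \leq \sum_{(u,z)} \sizeof{T(u,z)}^2.
  \end{equation}
  The last sum counts the tuples $(u,z,v,w)$ with $v,w \in T(u,z)$,
  where $v = w$ is allowed. In such a tuple, $uv, uw \in A$, while
  $uz \notin A$ and $vz, wz \notin E(G)$. Hence $(w,z)$ is one of the
  pairs counted by $h(uv)$. The edge $uv$ and the pair $(w,z)$
  determine the tuple, since $u$ is the only end of that edge joined
  to $w$ in $A$. So the last sum is at most $\sum h$.
\end{proof}

\begin{theorem}[Norin--Sun \cite{NS}]
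  Every $n$-vertex graph $G$ satisfies
  $\aph(G) + \taub(G) \leq n^2/4$.
\end{theorem}
\begin{proof}
  We use induction on $n$. The claim is trivial when $G$ has no edges,
  and in particular when $n = 0$. Otherwise, take $uv$ from
  Lemma~\ref{lem:edge}, and write $B = B_{uv}$, $Z = Z_{uv}$, and
  $b = \sizeof{B} = d_A(u) + d_A(v) \geq 2$. Counting the edges of $A$
  inside $B$, between $B$ and $Z$, and inside $Z$ gives
  \begin{align*}
    \aph(G) &\leq \bigl[d_A(u)d_A(v) - g(uv)\bigr] + f(uv) + \aph(G[Z])\\
            &\leq \frac{b^2}{4} + \frac{h(uv)}{2} + \aph(G[Z]).
  \end{align*}
  Next, color $G[B]$ properly and $G[Z]$ optimally. There are
  $b(n-b) - h(uv)$ edges of $G$ between $B$ and $Z$. After swapping
  the two colors on $B$ if necessary, at most half of them are
  monochromatic, so
  \[ \taub(G) \leq \frac{b(n-b) - h(uv)}{2} + \taub(G[Z]). \]
  Adding the two bounds and applying the induction hypothesis to
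  $G[Z]$, we obtain
  \[ \aph(G) + \taub(G)
     \leq \frac{b^2}{4} + \frac{b(n-b)}{2} + \frac{(n-b)^2}{4}
     = \frac{n^2}{4}. \qedhere \]
\end{proof}

\end{document}
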